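# Extremal problems for hypergraph blowups of all bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(a,b)$-blowup $G(a,b)$ of a bipartite graph $G$ is the $r$-uniform hypergraph, $r=a+b$, obtained by turning the vertices of one class into $a$-sets and those of the other into $b$-sets. Füredi, Jiang, Kostochka, Mubayi and Verstraëte studied its Turán number when $G$ is a tree, and left open the cases of forests and even cycles. We prove that for **every** bipartite graph $G$ and all sufficiently large $a$ and $b$,
$$\mathrm{ex}_r(n,G(a,b))=(\sigma(G)-1)\binom n{r-1}+o(n^{r-1}),$$
where $\sigma(G)$ is the sum, over the components of $G$, of the size of the smaller class. This follows from a structure theorem for blowups of arbitrary partite hypergraphs: if such a blowup with large blocks is forbidden, then boundedly many vertices cover all but $\varepsilon n^{r-1}$ edges.

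## 1. Blowups

### 1.1 Definitions, the crosscut construction

We identify an $r$-uniform hypergraph, or *$r$-graph*, with its set of edges. The Turán number $\mathrm{ex}_r(n,\mathcal F)$ is the largest size of an $n$-vertex $r$-graph with no copy of $\mathcal F$. Forbidden hypergraphs are nonempty and have no isolated vertices.

A *crosscut* of $\mathcal F$ is a set meeting every edge in exactly one vertex, and $\sigma(\mathcal F)$ is the least size of a crosscut. Let $\Psi^1_c(n,r)$ consist of the $r$-subsets of $[n]$ with exactly one element in $[c]$. Every subgraph of it has a crosscut of size at most $c$. This gives the bound of Frankl and Füredi [5],
$$\mathrm{ex}_r(n,\mathcal F)\ge |\Psi^1_{\sigma(\mathcal F)-1}(n,r)|=(\sigma(\mathcal F)-1)\binom n{r-1}+o(n^{r-1}).\tag{1}$$
If $\mathcal F$ is $r$-partite, let $\sigma^*(\mathcal F)$ be the least size of a class in an $r$-partition of $\mathcal F$. Each class is a crosscut, so $\sigma\le\sigma^*$.

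**Definition.** Let $G$ be an $\ell$-partite $\ell$-graph with a fixed $\ell$-partition. The *blowup* $G(a_1,\dots,a_\ell)$ is obtained by replacing each vertex of the $i$th class by its own *block* of $a_i$ vertices. It is $r$-uniform with $r=a_1+\dots+a_\ell$.

**Notation.** $K_{t_1,\dots,t_\ell}$ is the complete $\ell$-partite $\ell$-graph with classes of sizes $t_1,\dots,t_\ell$. In asymptotic statements $n\to\infty$ and the forbidden hypergraph is fixed.

**Aims of this paper.** We want to know when (1) is sharp. The classical delta-system results concern subgraphs of hypergraph trees [5, 7], and the junta method of Keller and Lifshitz [12] treats expansions, whose edges have many vertices of degree one. A blowup usually has neither property. We show that large blocks are enough, whatever the underlying bipartite graph.

### 1.2 Trees, cycles and complete bipartite graphs

Let $T$ be a tree in which $t$ vertices are blown up to $b$-sets and the others to $a$-sets, where $a>b$. Füredi, Jiang, Kostochka, Mubayi and Verstraëte [8] proved
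$$\mathrm{ex}_r(n,T(a,b))\le(t-1)\binom n{r-1}+o(n^{r-1}),$$
which matches (1) when the class of size $t$ is the smaller one. They conjectured that (1) is sharp for all trees when $a,b\ge2$, and asked for the asymptotics for forests. Füredi and Kostochka [9] handled many trees of radius two. For tight trees, Kalai's conjecture has recently been proved [14].

Much less is known when $G$ has a cycle. Füredi's conjecture [6] on the family of all blowups of $C_4$ was settled only in 2026, by Huang, Ma and Yang [11] for $r\ge4$ and by Zhang [16] for $r=3$. For longer even cycles, [8] records the order of magnitude and lists the asymptotics as unknown.

For complete bipartite graphs even the order of magnitude can change. Bradač, Gishboliner, Janzer and Sudakov [2] showed that $\mathrm{ex}_r(n,K_{s,t}(1,r-1))=\Theta(n^{r-1/(s-1)})$ when $r\ge4$ is even and $t$ is large. The deletion method gives
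$$\mathrm{ex}_r(n,K_{s,t}(a,b))=\Omega\big(n^{r-(as+bt-r)/(st-1)}\big),$$
and this exponent exceeds $r-1$ if $b<s$ and $t$ is large. So a general theorem needs lower bounds on both $a$ and $b$.

## 2. Partite hypergraphs blown up, our main results

**Theorem 1.** *For every $s$ there is $a_0$ with the following property. Let $G$ be a bipartite graph with at most $s$ vertices in one of its classes, let $a,b\ge a_0$, and put $r=a+b$. Then*
$$\mathrm{ex}_r(n,G(a,b))=(\sigma(G)-1)\binom n{r-1}+o(n^{r-1}).$$
*If $G$ is connected, then every $G(a,b)$-free $r$-graph of this asymptotic size differs from a copy of $\Psi^1_{\sigma(G)-1}(n,r)$ in $o(n^{r-1})$ edges.*

For large $a$ and $b$ this answers the questions of [8] about trees, forests and even cycles. For example, the coefficient for $C_{2k}$ is $k-1$.

The threshold does not depend on the larger class of $G$, so the coefficient for $K_{s,t}$ is $s-1$ for every $t\ge s$. The closing remark of [8] states without proof that this Turán number has order $n^{r-1/s}$ for large $t$. Theorem 1 shows that this fails when $s\ge 2$ and $a,b$ are large.

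The main work goes into the following structure theorem.

**Theorem 2.** *For all $\ell\ge2$ and $s$ there is $a_0$ with the following property. Let $a_1\ge a_0$ and $a_2\ge\dots\ge a_\ell\ge a_0$, let $t\ge1$, and put*
$$\mathcal K=K_{s,\dots,s,t}(a_1,\dots,a_\ell).$$
*For every $\varepsilon>0$ there is $\kappa$ such that, for large $n$, every $\mathcal K$-free $n$-vertex $r$-graph has a set of at most $\kappa$ vertices meeting all but $\varepsilon n^{r-1}$ edges.*

**Theorem 3.** *Let $G$ be any $\ell$-partite $\ell$-graph, $\ell\ge 2$, and let $\mathcal F=G(a_1,\dots,a_\ell)$ with all $a_i$ sufficiently large in terms of $G$. Then*
$$\sigma(\mathcal F)-1-o(1)\le\frac{\mathrm{ex}_r(n,\mathcal F)}{\binom n{r-1}}\le\sigma^*(\mathcal F)-1+o(1).$$
*For $G=K_{t_1,\dots,t_\ell}$ the ratio tends to $\min_i t_i-1$.*

**The method.** View the edges of an $r$-partite host as $r$-tuples, and split the coordinates into two sets $B$ and $U$. As in dependent random choice [4], take a random edge and resample its $B$-part $s$ times. The common link of the samples is large, but a single vertex may cover it.

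For example, consider the solutions of $x_1x_2+x_2x_3+\dots+x_{r-1}x_r=0$ over a finite field. If $B=\{1,\dots,b\}$, then two samples typically determine $x_{b+1}$. Moving this coordinate into $B$ passes the problem on to $x_{b+2}$.

We prove that some split of the prescribed sizes has no such defect. Otherwise a bounded potential could be increased indefinitely. The potential is modelled on the entropy-increment proof of the regularity lemma [15].

## 3. Splitting an edge

### 3.1 Dimension

We use Hrushovski's coarse pseudofinite dimension. It behaves like entropy divided by $\log n$, with the advantage that it describes one typical configuration and not an average over many.

Let $H_i\subseteq[n_i]^r$ be nonempty, with $n_i\to\infty$. Let $V$ and $H\subseteq V^r$ be the ultraproducts of the sets $[n_i]$ and $H_i$ along a nonprincipal ultrafilter. If $Z\ne\emptyset$ is the ultraproduct of sets $Z_i\subseteq[n_i]^m$, let $\delta(Z)$ be the ultralimit of $\log|Z_i|/\log n_i$.

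Fix a countable language of such relations which contains $H$ and has the following closure property. For each definable family $(Z_y)$ and each rational $q$, it contains the ultraproduct of the relations $|Z_y|\le n_i^q$. For finite tuples $u,v$ from $V$, put
$$\delta(u/v)=\inf\{\delta(Z): u\in Z,\ Z\text{ is definable with parameters }v\},$$
and write $\delta(u)$ when $v$ is empty. Juxtaposition denotes concatenation. We call $u'$ a *conjugate of $u$ over $w$*, and write $u'\equiv_wu$, if the two tuples satisfy the same formulas with parameters $w$.

We need the following standard facts; see [10, Section 2] or [1, Section 2].

- **(D1)** $\delta(u/v)$ depends only on the sets of entries of $u$ and $v$. We have $\delta(u/u)=0$, $\ 0\le\delta(u/vw)\le\delta(u/v)\le|u|$, and $\delta(uv/w)=\delta(u/w)+\delta(v/uw)$.
- **(D2)** If $uv\equiv u'v'$, then $\delta(u/v)=\delta(u'/v')$. If $u\equiv u'$, then for every $v$ there is $v'$ with $uv\equiv u'v'$.
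- **(D3)** For all $u,v,w$ there is $u'\equiv_wu$ with $\delta(u'/vw)=\delta(u/w)$.
- **(D4)** Some $e\in H$ has $\delta(e)=\delta(H)$.

Facts (D1)–(D3) also hold over any fixed tuple $p$ of parameters. Put
$$I(u;v\mid w)=\delta(u/w)-\delta(u/vw).$$
By (D1), this is nonnegative, is symmetric in $u$ and $v$, and obeys the chain rule
$$I(u;vv'\mid w)=I(u;v\mid w)+I(u;v'\mid vw).$$
If it is zero, we say that $u$ and $v$ are *independent over $w$* and write $u\perp v\mid w$.

For an $r$-tuple $e$ and $A\subseteq[r]$, write $e_A=(e_y)_{y\in A}$ and $\bar A=[r]\setminus A$. A set $K\subseteq[r]$ is an *anchor of $e$ over $p$* if
$$\delta\big(e_y/p\,e_{\overline{K\cup\{y\}}}\big)>0\qquad\text{for every }y\in[r].$$

**Lemma 4.** *For all positive integers $s,C,k$ there is $M=M(s,C,k)$ with the following property. Suppose that $\delta(e/p)\ge r-C$, that $K$ is an anchor of $e$ over $p$, and that $|K|+M\le b\le r-M$. Then there are a $b$-set $B\subseteq[r]$ and tuples $v^1,\dots,v^s$ indexed by $B$ such that, with $U=\bar B$ and $p'=pv^1\cdots v^s$:*

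1. *$e_Uv^j\equiv_pe_Ue_B$ for all $j$, and $v^1_y,\dots,v^s_y$ are distinct for each $y\in B$;*
2. *$\delta(e_U/p')\ge|U|-2sC$;*
3. *$U$ can be divided into $k$ parts of size at most $(|U|+M)/k$ so that $\delta(e_x/p'e_{U\setminus A})>0$ whenever $x$ lies in the part $A$.*

The rest of this section proves the lemma. We work over $p$ and omit it from the notation. **We assume throughout that the required $B,v^1,\dots,v^s$ do not exist.** By (D1),
$$\delta(e_A/e_{\bar A})\ge|A|-C\qquad\text{for all }A\subseteq[r].\tag{2}$$

**Constants.** Put $\varepsilon=1/(16s)$, $\alpha_0=2kC/\varepsilon$ and $\lambda_1=1$. For $1\le\alpha\le\alpha_0$, define
$$L_\alpha=\Big\lceil\frac{k(2C+1)}{\varepsilon\lambda_\alpha}\Big\rceil,\qquad N_\alpha=s(L_\alpha+1),\qquad\lambda_{\alpha+1}=\frac{\varepsilon}{N_\alpha C+1}\le\lambda_\alpha.$$
Let $L=\sum_\alpha L_\alpha$, $N=\max_\alpha N_\alpha$ and $\lambda=1/(4N(NC+2))$. Note that $\lambda/8\le\varepsilon$.

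Given positive integers $q',w'$, define
$$m=w'+1,\quad L'=Lm^2,\quad j_0=2Lm^2,\quad z=j_0L'w',$$
$$q=z+L'(q'+z),\qquad w=2q+w'+1.$$
Starting from $(1,1)$, apply the map $(q',w')\mapsto(q,w)$ a total of $16kC/\lambda+1$ times. Call the last pair $(q_0,w_0)$, and set $M=q_0+w_0+k$. All these constants depend only on $s,C,k$.

### 3.2 Definition of the potential

Let $A,F\subseteq[r]$ be disjoint, let $R=\overline{A\cup F}$, and let $0<\mu\le1$. A finite tuple $Y$ is *admissible for $F$* if $Y\perp e_F\mid e_{\bar F}$. Define
$$c_\mu(Y;A,F)=I(e_A;e_F\mid Ye_R)+\mu\big(|A|-\delta(e_A/Ye_{\bar A})\big),$$
and let $\Phi_\mu(A,F)$ be the infimum of $c_\mu(Y;A,F)$ over admissible $Y$. Taking $Y$ empty and using (2), we get $0\le\Phi_\mu\le2C$.

By the chain rule, shrinking $F$ preserves admissibility, and $c_\mu(Y;A,F)$ does not increase when $A$, $F$ or $\mu$ shrinks. Hence $\Phi_\mu(A,F)$ is nondecreasing in all three arguments. More precisely, for $x\in A$,
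$$c_\mu(Y;A\setminus\{x\},F)\le c_\mu(Y;A,F)-\mu\big(1-\delta(e_x/Ye_{\bar A})\big).\tag{3}$$

Call an admissible $Y$ *$(\eta,\mu)$-optimal for $(A,F)$* if $c_\mu(Y;A,F)\le\Phi_\mu(A,F)+\eta$. For such a $Y$, and every tuple $D$ with $D\perp e_F\mid Ye_{\bar F}$,
$$I(e_F;D\mid Ye_R)\le\eta+\mu\, I(D;e_A\mid Ye_{\bar A}).\tag{4}$$
Indeed, $YD$ is admissible, and
$$c_\mu(YD;A,F)-c_\mu(Y;A,F)=-I(e_F;D\mid Ye_R)+\mu\, I(D;e_A\mid Ye_{\bar A}).$$

### 3.3 Copies and cascades

For all disjoint $A,F$ and all $\mu\in\{\lambda,\lambda_1,\dots,\lambda_{\alpha_0+1}\}$, fix a $(\lambda/8,\mu)$-optimal tuple $Y(A,F,\mu)$. By (D3), we may take each of these finitely many tuples to be independent of the preceding ones over $e$. Let $\mathbf e$ consist of $e$ followed by all of them.

A *node* is a conjugate $\mathbf f$ of $\mathbf e$. We write $f$ for its first $r$ entries. By (D2), inequality (4) holds for every node. Let $\mathbf f[F]$ be the subtuple formed by $f_{\bar F}$ and the entries in the positions of all $Y(A,F',\mu)$ with $F'\supseteq F$.

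The tuples $Y$ that occur in $\mathbf e[F]$ are admissible for $F$ and independent over $e$. Their joint dimension over $e_{\bar F}$ is therefore at most
$$\sum_Y\delta(Y/e_{\bar F})=\sum_Y\delta(Y/e),$$
which is their joint dimension over $e$. Thus $e_F\perp\mathbf e[F]\mid e_{\bar F}$.

A node $\mathbf g$ is an *$F$-copy of $\mathbf f$, fresh over a tuple $\Omega$*, if
$$\mathbf g[F]=\mathbf f[F]\quad\text{and}\quad\mathbf g\perp\mathbf f\Omega\mid\mathbf f[F].$$
Such copies exist by (D3). The preceding paragraph gives
$$g_F\perp\mathbf f\Omega\mid g_{\bar F}.\tag{5}$$
This has two consequences. First, $\delta(g_F/\mathbf f\Omega)\ge|F|-C$ by (2). So for any subtuples $u,u'$ of $\mathbf f\Omega$,
$$\delta(u/u'g_F)\ge\delta(u/u')-C.\tag{6}$$
Second, if $K\subseteq F$, then $\delta(g_y/\mathbf f\Omega)>0$ for every $y\in F$. In particular, $g_y$ does not occur in $\mathbf f\Omega$.

A *cascade* is a sequence of nodes in which each node after the first is an $F$-copy of an earlier node, for some $F$, and is fresh over all earlier nodes. These sets $F$ are its *faces*. For a cascade $\mathcal T$, let $\mathcal T^A$ be the tuple of all entries $f_y$ with $\mathbf f\in\mathcal T$ and $y\in\bar A$.

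**Lemma 5.** *Let a cascade have at most $\nu$ nodes, and let all its faces be disjoint from $A$. Let $\mathbf f$ be its first node, let $\mathbf g$ be its last node, with face $F$, and let $\mathcal T$ be the cascade without $\mathbf g$. Suppose that some $Y(A,F',\mu')$ is $(\eta,\mu)$-optimal for $(A,F)$, and that its position holds the same tuple $Y$ in $\mathbf f$ and in $\mathbf g$. Then, for $x\in A$,*
$$I\big(g_F;\,f_x\mathcal T^A\mid Yg_{\overline{A\cup F}}\big)\le\eta+\mu(\nu C+1).$$

*Proof.* Put $D=f_x\mathcal T^A$. By (5), $D\perp g_F\mid Yg_{\bar F}$. So by (4) it suffices to show that $I(D;g_A\mid Yg_{\bar A})\le\nu C+1$.

We have $g_A=f_A$, and $\delta(g_A/Yg_{\bar A})=\delta(f_A/Yf_{\bar A})$ by (D2). Add the $\bar A$-parts of the remaining nodes to $Yf_{\bar A}$ one at a time, and then add $f_x$. By (6), each node lowers the dimension of $f_A$ by at most $C$, and $f_x$ lowers it by at most $1$. ∎

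### 3.4 Exposed coordinates

Fix a set $S_0\supseteq K$ of size $b-q_0$. Divide its complement into parts $J_1,\dots,J_k$, as equal in size as possible. For $S\supseteq S_0$, define
$$\mathrm{val}_w(S)=\min_{|W|\le w}\ \sum_{h=1}^k\Phi_\lambda\big(J_h\setminus(S\cup W),\,S\big).$$
This number lies in $[0,2kC]$.

From now on, $(q',w')\mapsto(q,w)$ is one step of the recursion defining $M$, and $S\supseteq S_0$ is a fixed set of size $b-q$.

A coordinate $x\in J_h$ is *exposed by $P$* if there are

- a set $A$ with $x\in A\subseteq J_h$ and $|J_h\setminus(S\cup A)|\le q$, and
- a cascade $\mathcal T$ with at most $N$ nodes, starting at $\mathbf e$, all of whose faces $F$ satisfy $S\subseteq F\subseteq P$,

such that $\delta(e_x/\mathcal T^A)\le1/4$. A coordinate exposed by $P$ is also exposed by every superset of $P$.

**Lemma 6.** *Suppose that $S\subseteq P$, that $|P|\le b-q'$, and that more than $w'$ coordinates outside $P$ are exposed by $P$. Then some $S'\supseteq S$ of size $b-q'$ satisfies*
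$$\mathrm{val}_{w'}(S')\ge\mathrm{val}_w(S)+\lambda/8.$$

*Proof.* Extend $P$ to a set $S'$ of size $b-q'$ that avoids $w'+1$ of the exposed coordinates. Let $|W|\le w'$. Choose an exposed $x\notin S'\cup W$, with corresponding $h$, $A$ and $\mathcal T$. Put
$$W^+=W\cup(S'\setminus S)\cup\big(J_h\setminus(S\cup A)\big),\qquad A'=J_h\setminus(S\cup W^+).$$
Then $|W^+|\le w-1$, $\ x\in A'\subseteq A$ and $A'\cap S'=\emptyset$. We claim that
$$\Phi_\lambda(A',S')\ge\Phi_\lambda(A'\setminus\{x\},S)+\lambda/8.\tag{7}$$
Given (7), monotonicity shows that the sum for $(S',W)$ in the definition of $\mathrm{val}$ exceeds the sum for $(S,W^+\cup\{x\})$ by at least $\lambda/8$. This proves the lemma.

Suppose that (7) fails, and let $Y=Y(A',S',\lambda)$. By monotonicity, $Y$ is $(\lambda/4,\lambda)$-optimal for $(A',F)$ whenever $S\subseteq F\subseteq S'$. All faces of $\mathcal T$ lie in $S'$, so every node of $\mathcal T$ has $Y$ in the same position. Apply Lemma 5 to each initial segment of $\mathcal T$ and use the chain rule. This gives
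$$I(e_x;\mathcal T^{A'}\mid Ye_{\overline{A'}})\le N\lambda(NC+2)=\tfrac14.$$
Since $\delta(e_x/\mathcal T^{A'})\le1/4$, we obtain $\delta(e_x/Ye_{\overline{A'}})\le1/2$. Now (3) yields
$$\Phi_\lambda(A'\setminus\{x\},S)\le\Phi_\lambda(A',S')+\lambda/8-\lambda/2.$$
So (7) holds after all. ∎

The next lemma is the only place where we use the assumption that Lemma 4 fails. It says that exposure cannot depend on each of many disjoint sets of coordinates.

**Lemma 7.** *Let $B\supseteq S$ have size $b$, and let $E_1,\dots,E_L$ be disjoint subsets of $B\setminus S$. Then, for some $i$, a coordinate outside $B$ is exposed by $B\setminus E_i$.*

*Proof.* Put $U=\bar B$, $A_h=J_h\setminus B$ and $F_i=B\setminus(E_{i+1}\cup\dots\cup E_L)$. Thus $S\subseteq F_0\subseteq\dots\subseteq F_L=B$.

*Step 1: choosing a scale.* Let $i_1=L$ and $i_{\alpha+1}=i_\alpha-L_\alpha$. Each of the numbers $\Phi_{\lambda_\alpha}(A_h,F_{i_\alpha})$ is nonincreasing in $\alpha$, and their sum over $h$ lies in $[0,2kC]$. So there is $\alpha\le\alpha_0$ such that none of them drops by more than $\varepsilon$ from $\alpha$ to $\alpha+1$.

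Put $Y_h=Y(A_h,F_{i_\alpha},\lambda_\alpha)$. By monotonicity,
$$Y_h\text{ is }(2\varepsilon,\lambda_{\alpha+1})\text{-optimal for }(A_h,F_i)\quad\text{whenever } i_{\alpha+1}\le i\le i_\alpha.\tag{8}$$
Also $c_{\lambda_\alpha}(Y_h;A_h,F_{i_\alpha})\le2C+1$, and hence
$$I(Y_h;e_{A_h}\mid e_{\bar A_h})\le(2C+1)/\lambda_\alpha.$$

*Step 2: choosing $i$.* Build a cascade from $\mathbf e$ by adding an $F_i$-copy $\mathbf f^i$ of $\mathbf e$ for $i=i_{\alpha+1}+1,\dots,i_\alpha$ in turn. Let $\Gamma_i$ be the part preceding $\mathbf f^i$. By (5), $Y_h$ is independent over $e$ of all the $f^i$ together. The chain rule therefore gives
$$\sum_h\sum_iI\big(Y_h;f^i_{F_i}\mid\Gamma_i^{A_h}\big)\le\sum_hI(Y_h;e_{A_h}\mid e_{\bar A_h})\le\varepsilon L_\alpha.$$
So we can fix $i$ with
$$I\big(Y_h;f^i_{F_i}\mid\Gamma_i^{A_h}\big)\le\varepsilon\qquad\text{for every }h.\tag{9}$$
Write $F=F_i$ and $P=B\setminus E_i$. Every face of $\Gamma_i$ lies in $P$, and $B\setminus F\subseteq P$.

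*Step 3: constructing $v^1,\dots,v^s$.* Let $(\Delta_1,\mathbf v^1)=(\Gamma_i,\mathbf f^i)$. By (D3), choose conjugates $(\Delta_j,\mathbf v^j)$ of this configuration over $\mathbf e[P]$, for $2\le j\le s$, each independent of the preceding ones over $\mathbf e[P]$. By additivity, each configuration is then independent of all the others together.

Let $\mathbf g^j$ be the first node of $\Delta_j$. It is a $P$-copy of every other $\mathbf g^{j'}$, fresh over all the other configurations. By the chain rule, the later nodes of a configuration also remain fresh when the other configurations are added to $\Omega$. Consequently, every listing of the nodes that respects the order within each configuration is a cascade.

We check that the tuples $v^j_B$ satisfy the first two conclusions of Lemma 4. All nodes agree with $e$ on $U$, so $e_Uv^j_B\equiv e_Ue_B$. If $y\in F$, then $v^j_y$ occurs in no other configuration, because $K\subseteq F$. If $y\in B\setminus F$, then $v^j_y=g^j_y$, and the same holds because $K\cup\{y\}\subseteq P$. This is conclusion 1. Conclusion 2 follows from (2) and (6), applied to the $2s$ nodes $\mathbf g^j,\mathbf v^j$.

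The sets $A_h$ partition $U$ and have size at most $(|U|+M)/k$. Since conclusion 3 must fail, there are $h$ and $x\in A:=A_h$ with
$$\delta\big(e_x/v^1_B\cdots v^s_B\,e_{U\setminus A}\big)=0.\tag{10}$$

*Step 4: removing the nodes $\mathbf v^j$.* Let $\mathcal T$ be the cascade $\Delta_1,\dots,\Delta_s$. It starts at $\mathbf e$, has at most $N$ nodes, and has all its faces between $S$ and $P$. By (10),
$$\delta(e_x/\mathcal T^A)\le\sum_{j=1}^sI\big(v^j_F;e_x\mid\mathcal T^Av^1_F\cdots v^{j-1}_F\big).$$

Fix $j$. Let $Y$ be the tuple in the position of $Y_h$ in $\mathbf g^j$. It occupies the same position in $\mathbf v^j$, since $F\subseteq F_{i_\alpha}$. Let $D$ consist of $e_x$ and the $\bar A$-parts of all nodes other than $\mathbf v^j$. The $j$th summand is at most
$$I(v^j_F;D\mid\Delta_j^A)\le I(v^j_F;Y\mid\Delta_j^A)+I\big(v^j_F;D\mid Yv^j_{\overline{A\cup F}}\big).$$
Here we used that $v^j_{\overline{A\cup F}}$ is a subtuple of $\Delta_j^A$, which is a subtuple of $D$.

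The first term on the right is at most $\varepsilon$, by (9) and (D2). For the second, list the nodes with $\mathbf g^j$ first and $\mathbf v^j$ last. By (8) and Lemma 5, this term is at most $2\varepsilon+\lambda_{\alpha+1}(N_\alpha C+1)=3\varepsilon$.

Hence $\delta(e_x/\mathcal T^A)\le4s\varepsilon=1/4$. Finally, $|J_h\setminus(S\cup A)|\le|B\setminus S|=q$. So $x$ is exposed by $P$. ∎

### 3.5 Proof of Lemma 4

**Claim.** *Some $S'\supseteq S$ of size $b-q'$ satisfies $\mathrm{val}_{w'}(S')\ge\mathrm{val}_w(S)+\lambda/8$.*

*Proof.* Suppose not. Choose disjoint sets $Q_0,Q_1,\dots,Q_{L'}$ outside $S$, with $|Q_0|=z$ and $|Q_i|=q'+z$ for $i\ge1$. Their union with $S$ is a $b$-set $B_1$.

For $j=1,\dots,j_0$, let $X_j$ be the set of coordinates outside $B_j$ that are exposed by $B_j\setminus Q_i$ for some $i\ge1$. By Lemma 6, $|X_j|\le L'w'$. Obtain $B_{j+1}$ from $B_j$ by adding $X_j$ and deleting $|X_j|$ elements of $Q_0$ that have not been deleted before. This is possible because $z=j_0L'w'$.

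An element of $X_j$ is never deleted afterwards. So the sets $Q_1,\dots,Q_{L'},X_1,\dots,X_{j_0}$ are pairwise disjoint, and they avoid $S$. We call them *items*.

A nonempty collection of at most $m$ items is *bad for $j$* if no coordinate outside $B_j$ is exposed by $B_j$ minus the union of the collection. By Lemma 7, there are no $L$ pairwise disjoint bad collections. Taking a maximal disjoint family, we find a set $\mathcal C_j$ of fewer than $Lm$ items that meets every collection bad for $j$.

Join distinct $j,j'\in[j_0]$ if $X_{j'}\in\mathcal C_j$ or $X_j\in\mathcal C_{j'}$. This graph has average degree at most $2(Lm-1)$. By Turán's theorem it has an independent set $T$ of size $m$. Since $L'=Lm^2$, some $Q_i$ with $i\ge1$ lies in no $\mathcal C_j$ with $j\in T$.

For $j\in T$, the collection $\{Q_i\}\cup\{X_{j'}:j'\in T\setminus\{j\}\}$ avoids $\mathcal C_j$, so it is not bad for $j$. Hence some $x_j\notin B_j$ is exposed by
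$$P_j=B_j\setminus\Big(Q_i\cup\bigcup_{j'\in T}X_{j'}\Big).$$
As $P_j\subseteq B_j\setminus Q_i$, we have $x_j\in X_j$.

Put $P=\bigcup_{j\in T}P_j$. Then $S\subseteq P$ and $|P|\le b+z-|Q_i|=b-q'$. The $m=w'+1$ distinct coordinates $x_j$ lie outside $P$ and are exposed by $P$. Lemma 6 gives a contradiction. ∎

Start with $S=S_0$ and $(q,w)=(q_0,w_0)$, and apply the claim at each step of the recursion, in reverse order. There are more than $16kC/\lambda$ steps, and each raises the value by at least $\lambda/8$. But the value always lies in $[0,2kC]$. This contradiction proves Lemma 4. ∎

## 4. Asymptotics

We use Erdős's theorem [3] in the following form. *For all $m$ and $u$ there is $c>0$ such that, for large $n$, every subset of $[n]^m$ of size at least $n^{m-c}$ contains a product of $m$ sets of size $u$.* By starting with a larger $u$, we may take these sets to be pairwise disjoint and to avoid any given bounded set.

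### 4.1 Small degrees

**Proposition 8.** *For all $\ell\ge2$ and $s$ there is $a_0$ such that the following holds for every $\mathcal K$ as in Theorem 2 and all $\varepsilon,\gamma>0$. If $n$ is large, then every $n$-vertex $r$-graph with at least $\varepsilon n^{r-1}$ edges and maximum degree at most $n^{r-1-\gamma}$ contains $\mathcal K$.*

*Proof.* Put $C_i=(2s)^{i-1}$, $k_i=4\ell C_{i+1}$ and $M_i=M(s,C_i,k_i)$, and let $a_0=4\max_{i\le\ell}M_i$.

Suppose that there are arbitrarily large counterexamples. Pass to $r$-partite subgraphs containing a fixed proportion of the edges, regard these as sets of $r$-tuples, and form their ultraproduct $H$. By (D4), there is $e\in H$ with $\delta(e)\ge r-1$.

*The first anchor.* Put $d(A)=|A|-\delta(e_A/e_{\bar A})$. By (D1), $d$ is nondecreasing and subadditive, $d\le1$, and
$$d(A\cup\{y\})-d(A)=1-\delta\big(e_y/e_{\overline{A\cup\{y\}}}\big)\qquad\text{for }y\notin A.\tag{11}$$
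The degree bound gives $d([r]\setminus\{x\})\ge\gamma$ for every $x$. By subadditivity, there are two distinct coordinates $y_1,y_2$ with $d(\{y_i\})>0$. Put $K=\{y_1,y_2\}$. For every $y$, equation (11) gives
$$\delta\big(e_y/e_{\overline{K\cup\{y\}}}\big)=1-d(K\cup\{y\})+d(K\setminus\{y\})>0.$$
So $K$ is an anchor.

*Splitting off the classes.* We apply Lemma 4 for $i=1,\dots,\ell-1$, with $b=a_i$, $C=C_i$ and $k=k_i$. Each application is to the coordinates of $e$ that remain, over all tuples chosen so far. Conclusion 2 supplies the dimension bound for the next step.

For $i<\ell-1$ we also need a new anchor. Let $U$ and $p'$ be the outcome of step $i$, and define $d$ for $e_U$ over $p'$. Then $d\le C_{i+1}$. Start with $K'=\emptyset$. As long as some $y\in U$ has $\delta(e_y/p'e_{U\setminus(K'\cup\{y\})})=0$, add to $K'$ the part from conclusion 3 that contains $y$.

By conclusion 3, such a $y$ is not already in $K'$. So by (11), each addition raises $d(K')$ by at least $1$, and there are at most $C_{i+1}$ additions. The final set $K'$ is an anchor. Since $|U|\le\ell a_{i+1}$,
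$$|K'|\le\frac{|U|+M_i}{4\ell}\le\frac{a_{i+1}+M_i}{4}\le a_{i+1}-M_{i+1},$$
as the next step requires.

*The copy of $\mathcal K$.* After each step, the remaining part $e_U$ forms an edge of $H$ with every choice of one tuple from each completed step. This is a formula in $e_U$ over the chosen tuples, so conclusion 1 carries it to the next step.

After the last step, $|U|=a_\ell$ and $\delta(e_x/p')>0$ for all $x\in U$. By (D3), take $t$ conjugates of $e_U$ over $p'$, each independent of the preceding ones. They differ in every coordinate, and each satisfies the same formula. Different coordinates take their values in different vertex classes, so all the chosen tuples are disjoint. They form a copy of $\mathcal K$ in $H$. By Łoś's theorem, one of the finite counterexamples contains $\mathcal K$, a contradiction. ∎

### 4.2 Intermediate degrees

**Lemma 9.** *Let $\mathcal K$ be as in Theorem 2. For every $\varepsilon>0$ there are $0<\gamma<1/2$ and $\xi>0$ such that the following holds for large $n$. Let $H$ be an $r$-partite $r$-graph with classes $V_1,\dots,V_r\subseteq[n]$. If $|V_1|\le2rn^\gamma$, $|H|\ge\varepsilon n^{r-1}$, and all degrees are at most $\xi n^{r-1}$, then $H$ contains $\mathcal K$.*

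*Proof.* Fix $j\ge2$, and let $W$ range over $\prod_{i\ne1,j}V_i$. For $x\in V_1$, call $(x,W)$ *good* if it lies in at least $n^{1-2\gamma}$ edges. Call $W$ *rich* if it belongs to at least $s$ good pairs.

Suppose first that, for some $j$, at least $n^{r-2-2\gamma}$ tuples $W$ are rich. Then some distinct $x_1,\dots,x_s$ form good pairs with $\Omega(n^{r-2-(s+2)\gamma})$ common tuples $W$. So there are $\Omega(n^{r-2+s-(3s+2)\gamma})$ tuples $(W,y_1,\dots,y_s)$ such that $\{x_i,y_i\}\cup W\in H$ for every $i$.

If $\gamma$ is small, Erdős's theorem gives a product of large disjoint sets among these tuples. This yields $\mathcal K$: put $x_i$ and one choice of $y_i$ in the $i$th block of the first class, and fill all remaining places from the factors belonging to $W$.

Otherwise, for every $j$, delete the edges containing a rich tuple or a pair that is not good. This removes $O(n^{r-1-\gamma})$ edges. Let $H'$ be what remains, let $H'_x$ be the link of $x\in V_1$ in $H'$, and let $\pi_j$ delete coordinate $j$. Then $\sum_x|\pi_jH'_x|\le sn^{r-2}$ for each $j\ge2$.

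The Loomis–Whitney inequality [13] states that $|H'_x|^{r-2}\le\prod_{j\ge2}|\pi_jH'_x|$. Multiplying by $|H'_x|\le\xi n^{r-1}$ and taking roots gives
$$|H'_x|\le\xi^{1/(r-1)}\,n\sum_{j\ge2}|\pi_jH'_x|.$$
Hence $|H'|\le rs\,\xi^{1/(r-1)}n^{r-1}$. This is impossible if $\xi$ is small. ∎

### 4.3 Proofs of the main theorems

**Proof of Theorem 2.** Take $a_0$ from Proposition 8. We may assume that $\varepsilon\le1$. Take $\gamma$ and $\xi$ from Lemma 9, applied with $\varepsilon/(3r^r)$. Let $H$ be $\mathcal K$-free, and let $Z$ be its set of vertices of degree greater than $\xi n^{r-1}$.

Put $\kappa=\lceil2s/\xi\rceil$, and suppose that $Z$ contains $\kappa$ vertices. Their degrees sum to more than $2sn^{r-1}$. So $\Omega(n^{r-1})$ sets of size $r-1$ lie in the links of at least $s$ of them. Some $s$ of these vertices therefore have a common link of size $\Omega(n^{r-1})$, and Erdős's theorem gives $\mathcal K$. Hence $|Z|<\kappa$.

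Suppose that at least $\varepsilon n^{r-1}$ edges avoid $Z$. Keep exactly $\lceil\varepsilon n^{r-1}\rceil$ of them, and let $V_1$ be the set of vertices lying in more than $n^{r-1-\gamma}$ kept edges. Then $|V_1|\le2rn^\gamma$, and only $o(n^{r-1})$ edges meet $V_1$ twice.

If a third of the kept edges avoid $V_1$, Proposition 8 gives $\mathcal K$. Otherwise a third of them meet $V_1$ exactly once. A random partition of the other vertices into $r-1$ classes makes, in expectation, at least an $r^{-r}$ proportion of these edges $r$-partite. Lemma 9 then gives $\mathcal K$. Both cases are contradictions. ∎

**Proof of Theorem 3.** The lower bound is (1). For the upper bound, order the classes of $G$ by decreasing block size. Then $\mathcal F$ is contained in some $\mathcal K$ as in Theorem 2, with $s$ and $t$ depending only on $G$. Let $H$ be $\mathcal F$-free, fix $\varepsilon>0$, and take the set $Z$ given by that theorem.

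Any $\sigma^*(\mathcal F)$ vertices of $Z$ have a common link of size $o(n^{r-1})$. Otherwise Erdős's theorem gives a large complete $(r-1)$-partite $(r-1)$-graph in that link, and hence a copy of $\mathcal F$. Since $|Z|$ is bounded, all but $o(n^{r-1})$ of the $(r-1)$-sets form an edge with at most $\sigma^*(\mathcal F)-1$ vertices of $Z$. Thus
$$|H|\le(\sigma^*(\mathcal F)-1)\binom n{r-1}+\varepsilon n^{r-1}+o(n^{r-1}),$$
and $\varepsilon$ was arbitrary.

The blocks met by a crosscut of $\mathcal F$ form a crosscut of $G$. The crosscuts of $K_{t_1,\dots,t_\ell}$ are exactly its classes. So in that case $\sigma(\mathcal F)=\sigma^*(\mathcal F)=\min_it_i$. ∎

**Proof of the asymptotic formula in Theorem 1.** The hypergraph $G(a,b)$ is contained in $K_{s,t}(a,b)$ or in $K_{s,t}(b,a)$ for some $t$. For $\ell=2$, Theorem 2 imposes no order on the block sizes, and its threshold does not depend on $t$. So the preceding argument applies with $a_0$ depending only on $s$.

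A crosscut of $G$ consists of one class from each component, so $\sigma(G(a,b))=\sigma(G)$. We may choose the $r$-partition separately on each component, placing its first class in the blocks of the smaller side. This shows that $\sigma^*(G(a,b))=\sigma(G)$ as well. ∎

## 5. Stability

We prove the second assertion of Theorem 1. As in [8], the last step uses the Kruskal–Katona theorem.

Let $G$ be connected and put $\sigma=\sigma(G)$. We may assume that $\sigma\ge2$ and that the class of size $\sigma$ has blocks of size $b$. Let $H$ be $G(a,b)$-free with $(\sigma-1+o(1))\binom n{r-1}$ edges. Fix $\varepsilon>0$, and take $Z$ and $\kappa$ from Theorem 2. Constants in $O(\varepsilon)$ depend only on $r$ and $\sigma$.

For an $a$-set $A$ disjoint from $Z$, let $Z(A)$ be the set of $z\in Z$ such that $A\cup\{z\}$ lies in at least $(\varepsilon/\kappa)n^{b-1}$ edges.

Only $o(n^a)$ sets $A$ have $|Z(A)|\ge\sigma$. Otherwise some distinct $z_1,\dots,z_\sigma$ lie in $Z(A)$ for $\Omega(n^a)$ sets $A$. There are then $\Omega(n^{a+\sigma(b-1)})$ tuples $(A,B_1,\dots,B_\sigma)$, with $|B_i|=b-1$, such that $A\cup B_i\cup\{z_i\}\in H$ for all $i$. Erdős's theorem gives a copy of $G(a,b)$.

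It follows that all but $O(\varepsilon)n^{r-1}$ edges have the form $W\cup\{z\}$, where $W$ is disjoint from $Z$ and every $a$-set $A\subseteq W$ satisfies
$$z\in Z(A)\quad\text{and}\quad|Z(A)|\le\sigma-1.$$
Each $(r-1)$-set $W$ lies in at most $\sigma-1$ such edges. By the size of $H$, all but $O(\varepsilon)n^{r-1}$ sets $W$ lie in exactly $\sigma-1$. For each of these, $Z(A)$ is the same $(\sigma-1)$-set for all $a$-sets $A\subseteq W$, and each vertex of that set forms an edge with $W$.

Colour each $a$-set $A$ by $Z(A)$, and let $\rho_1\ge\rho_2\ge\cdots$ be the densities of the colour classes. By the Kruskal–Katona theorem, the density of $(r-1)$-sets whose $a$-subsets all have the same colour is at most
$$\sum_i\rho_i^{(r-1)/a}+o(1)\le\rho_1^{(b-1)/a}+o(1).$$
Hence $\rho_1\ge1-O(\varepsilon)$. Let $Z_0$ be the most frequent colour. Then $|Z_0|=\sigma-1$, and $H$ contains all but $O(\varepsilon)n^{r-1}$ of the $r$-sets meeting $Z_0$ exactly once. By its size, $H$ has only $O(\varepsilon)n^{r-1}$ other edges. Letting $\varepsilon\to0$ completes the proof of Theorem 1. ∎

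## 6. Concluding remarks

**Small blocks.** The threshold $a_0$ given by the proof is enormous, and our results say nothing about smaller blocks. The deletion bound in Section 1.2 shows that $a_0\ge s$ in Theorem 1.

**Problem 10.** *Can $a_0$ in Theorem 1 be taken polynomial in $s$? Can it be bounded in terms of the maximum degree of $G$ alone?*

**Exact results.** We have not determined the lower-order terms. When $G(a,b)$ has no vertex cover of size $\sigma(G)-1$, a natural candidate consists of all edges meeting a fixed $(\sigma(G)-1)$-set, together with a small family on the remaining vertices. The stability statement in Theorem 1 is a first step toward such a result.

**More than two classes.** For $\ell\ge3$, deleting a minimum crosscut need not leave an $(r-1)$-partite hypergraph. Theorem 3 then gives the order of magnitude whenever $\sigma(\mathcal F)\ge2$, but may leave the coefficient open. By Theorem 2, what remains is a density problem about the links of boundedly many vertices.
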